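# A short proof of Hyland's Fundamental Theorem of the lambda calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyland's Fundamental Theorem says that $\lambda$-theories are equivalent to algebras for the initial $\lambda$-theory, an algebra corresponding to its theory of extensions. I prove this directly from the axioms. Two expressions for the same polynomial over an algebra differ by substitutions in the parameters, and abstraction commutes with those. So abstraction acts on polynomials, and the theorem follows without presheaves, combinators or induction on terms.

## 1 Introduction

One can interpret the $\lambda$-calculus either with its free variables or without them. In Hyland's account [5] the first choice leads to $\lambda$-theories, which are algebraic theories equipped with abstraction. The second leads to algebras for the initial $\lambda$-theory $\Lambda$. His Fundamental Theorem says that the choices are equivalent: a $\lambda$-theory $\mathcal L$ gives its algebra $\mathcal L(0)$ of constants, and a $\Lambda$-algebra $A$ gives its theory of extensions $\Lambda_A$, whose operations are the polynomials over $A$.

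The difficulty is that $\Lambda_A$ is defined by universal algebra, and comes with no abstraction. Hyland builds a second theory, from a reflexive object among the presheaves on a monoid associated with $A$, and eventually identifies the two. He also sketches a syntactic route. Before him, Selinger [7] had proved a corresponding equivalence for combinatory $\lambda$-algebras and syntactically presented theories. He represents polynomials by elements of $A$, an idea also found in Freyd [4]. More recently van der Leer's thesis [6] has expanded Hyland's arguments and added a further proof, and De Faveri [3] has proved a linear analogue.

The observation of this paper is that no second construction is needed. A polynomial is a term $t$ together with values $\mathbf a$ in $A$ for some of its variables. To abstract it, one abstracts $t$ and leaves $\mathbf a$ alone. If polynomials are presented suitably, the fact that this is well defined is one instance of an axiom for $\lambda$-theories. The evident comparison $\Lambda_{\mathcal L(0)}\to\mathcal L$ then preserves abstraction, and it is an isomorphism because it is bijective on constants.

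The two supporting facts are not new. Proposition 2.2 is a standard coend formula, the cartesian counterpart of the enveloping operad [2], and is close to the description of coproducts which [5, Section 2.2] draws from [1]. Lemma 3.2 rests on the recovery of a term from its closure, as in [5, Proposition 3.3]. I prove both, so that only definitions are taken from the literature.

## 2 Algebraic theories

### 2.1 Theories and algebras

Bold letters stand for finite lists, possibly empty, and maps are applied to lists entry by entry.

**Definition 2.1.** An *algebraic theory* $\mathcal T$ consists of sets $\mathcal T(n)$ for $n\ge0$, variables $x_1,\dots,x_n\in\mathcal T(n)$, and substitutions $t(\mathbf s)\in\mathcal T(k)$ for $t\in\mathcal T(n)$ and $\mathbf s\in\mathcal T(k)^n$, satisfying
$$x_i(\mathbf s)=s_i,\qquad t(\mathbf x)=t,\qquad (t(\mathbf s))(\mathbf r)=t(\mathbf s(\mathbf r)).$$
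A *$\mathcal T$-algebra* is a set $A$ with elements $t(\mathbf a)\in A$ for $t\in\mathcal T(n)$ and $\mathbf a\in A^n$, satisfying
$$x_i(\mathbf a)=a_i,\qquad (t(\mathbf s))(\mathbf a)=t(\mathbf s(\mathbf a)).$$
Maps of theories preserve variables and substitution. Homomorphisms of algebras preserve the operations $t$.

Renaming variables and adding unused ones are cases of substitution, and I usually leave them unwritten. In particular a constant, that is, an element of $\mathcal T(0)$, can be read in any $\mathcal T(n)$. Substitution makes each $\mathcal T(n)$ a $\mathcal T$-algebra, and each map $t\mapsto t(\mathbf s)$ is a homomorphism.

### 2.2 Polynomials

Fix a $\mathcal T$-algebra $A$ and a number $n$. An *expression* is a pair $(t,\mathbf a)$ with $t\in\mathcal T(m+n)$ and $\mathbf a\in A^m$, for some $m\ge0$. I call the first $m$ variables $\mathbf y$ and the last $n$ variables $\mathbf x$. The $\mathbf y$ are parameters, with values $\mathbf a$. A *move* is an identification
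$$\big(t(\mathbf u(\mathbf y),\mathbf x),\ \mathbf a\big)\ \sim\ \big(t,\ \mathbf u(\mathbf a)\big),\tag{1}$$
where $t\in\mathcal T(k+n)$, $\mathbf u\in\mathcal T(m)^k$ and $\mathbf a\in A^m$.

Let $A[n]$ be the set of expressions modulo the equivalence relation generated by the moves, and write $[t;\mathbf a]$ for the class of $(t,\mathbf a)$. Two features will matter later. The list $\mathbf u$ does not involve $\mathbf x$, and we generate only an equivalence relation, without closing under any operations.

Taking $\mathbf u$ to be a list of variables shows that an element written with $\mathbf a$ can also be written with any list containing the entries of $\mathbf a$. So any finitely many elements of $A[n]$ can be written with a common list. Put $j(a)=[y_1;a]$ for $a\in A$, and write $x_i$ also for $[x_i;\varnothing]$. Moves of the same kind give
$$[y_i;\mathbf a]=j(a_i),\qquad [x_i;\mathbf a]=x_i.\tag{2}$$

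**Proposition 2.2.** *The set $A[n]$ is a $\mathcal T$-algebra with operations*
$$f\big([t_1;\mathbf a],\dots,[t_r;\mathbf a]\big)=[f(t_1,\dots,t_r);\mathbf a],\tag{3}$$
*and $j:A\to A[n]$ is a homomorphism. For every homomorphism $h:A\to B$ and $\mathbf b\in B^n$ there is a unique homomorphism $A[n]\to B$ sending $j(a)$ to $h(a)$ and $\mathbf x$ to $\mathbf b$, namely $[t;\mathbf a]\mapsto t(h\mathbf a,\mathbf b)$.*

**Proof.** For $f\in\mathcal T(r)$, take disjoint blocks of parameters $\mathbf y_1,\dots,\mathbf y_r$ and define
$$f\big([t_1;\mathbf a_1],\dots,[t_r;\mathbf a_r]\big)=\big[f(t_1(\mathbf y_1,\mathbf x),\dots,t_r(\mathbf y_r,\mathbf x));\ \mathbf a_1,\dots,\mathbf a_r\big].$$
A move along $\mathbf u$ in the $i$th argument changes the right side by one move: use $\mathbf u$ in the $i$th block and variables in the others. So the operation is well defined. When all the $\mathbf a_i$ equal $\mathbf a$, the move along $(\mathbf y,\dots,\mathbf y)$ gives (3).

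An instance of an algebra law involves finitely many elements. Writing them with a common list, we inherit the law from $\mathcal T(m+n)$ by (3). Next, (2), (3) and the move along the one-entry list $(f)$ give
$$f(j\mathbf a)=[f(\mathbf y);\mathbf a]=[y_1;f(\mathbf a)]=j(f(\mathbf a)),$$
so $j$ is a homomorphism. From (2) and (3) we also have
$$[t;\mathbf a]=t(j\mathbf a,\mathbf x).\tag{4}$$
This forces the stated formula for a homomorphism $A[n]\to B$. That formula respects the moves because $h(\mathbf u(\mathbf a))=\mathbf u(h\mathbf a)$. It is a homomorphism by (3), and it takes the required values on $j(a)$ and $\mathbf x$. ∎

Thus $A[n]$ is the free extension $A+\mathcal T(n)$ of $A$ by $n$ indeterminates. In particular $j:A\to A[0]$ is an isomorphism, with inverse $[t;\mathbf a]\mapsto t(\mathbf a)$.

### 2.3 The theory of extensions

The *theory of extensions* $\mathcal T_A$ has $\mathcal T_A(n)=A[n]$, with variables $x_i$. For $p\in A[n]$ and $\mathbf q\in A[k]^n$, the substitution $p(\mathbf q)$ is the image of $p$ under the homomorphism $A[n]\to A[k]$ which commutes with $j$ and sends $\mathbf x$ to $\mathbf q$. The laws of an algebraic theory follow from the uniqueness in Proposition 2.2. This is the theory of [5, Section 2.2], whose algebras are the $\mathcal T$-algebras under $A$.

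By (2)–(4), substitution is given on a common list by
$$[t;\mathbf a]\big([s_1;\mathbf a],\dots,[s_n;\mathbf a]\big)=[t(\mathbf y,\mathbf s);\mathbf a].\tag{5}$$
Hence we have maps of theories
$$\kappa:\mathcal T\to\mathcal T_A,\quad t\mapsto[t;\varnothing],\qquad\qquad \mathcal T_h:\mathcal T_A\to\mathcal T_B,\quad [t;\mathbf a]\mapsto[t;h\mathbf a],$$
the second depending functorially on a homomorphism $h:A\to B$. Since $\kappa t=t(\mathbf x)$, we have $(\kappa t)(\mathbf q)=t(\mathbf q)$. So the $\mathcal T$-algebra structure which $\kappa$ induces on $A[n]$ is the one we started with.

Now let $F:\mathcal T\to\mathcal S$ be any map of theories. It makes each $\mathcal S(n)$ a $\mathcal T$-algebra. Take $A=\mathcal S(0)$. Proposition 2.2, applied to the canonical homomorphism $\mathcal S(0)\to\mathcal S(n)$ and the variables of $\mathcal S(n)$, gives homomorphisms
$$c:A[n]\to\mathcal S(n),\qquad c[t;\mathbf a]=(Ft)(\mathbf a,\mathbf x).\tag{6}$$
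The homomorphisms $p\mapsto c(p(\mathbf q))$ and $p\mapsto(cp)(c\mathbf q)$ agree on $j(A)$ and on $\mathbf x$, so they are equal. Therefore $c:\mathcal T_{\mathcal S(0)}\to\mathcal S$ is a map of theories, the *comparison*. On constants we have $c(j(a))=a$, so its component $c_0$ is the bijection inverse to $j$.

## 3 The lambda calculus

### 3.1 $\lambda$-theories

Here is Hyland's definition with the compatibility conditions written out.

**Definition 3.1.** A *$\lambda$-theory* is an algebraic theory $\mathcal L$ with maps $\lambda:\mathcal L(n+1)\to\mathcal L(n)$ and $\rho:\mathcal L(n)\to\mathcal L(n+1)$ such that $\rho\lambda=\mathrm{id}$ and
$$\lambda\big(t(\mathbf s,z)\big)=(\lambda t)(\mathbf s),\qquad \rho\big(r(\mathbf s)\big)=(\rho r)(\mathbf s,z).\tag{7}$$
Here $t\in\mathcal L(m+1)$, $r\in\mathcal L(m)$, $\mathbf s\in\mathcal L(n)^m$, and $z$ is the last variable of $\mathcal L(n+1)$. A *map of $\lambda$-theories* is a map of algebraic theories preserving $\lambda$ and $\rho$.

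One reads $\lambda t$ as $\lambda z.t$ and $\rho r$ as $rz$, so that $\rho\lambda=\mathrm{id}$ is the $\beta$-rule. As $\lambda$-theories form a many-sorted variety, there is an initial one, $\Lambda$. It consists of the $\lambda$-terms modulo $\beta$-equality, but only its initiality is used below.

### 3.2 Constants

Write $\iota:\Lambda\to\mathcal L$ for the unique map of $\lambda$-theories. It makes $\mathcal L(0)$ a $\Lambda$-algebra. Every map $F:\mathcal L\to\mathcal M$ of $\lambda$-theories satisfies $F\iota=\iota$, so $\mathcal L\mapsto\mathcal L(0)$ is a functor to $\Lambda$-algebras.

**Lemma 3.2.** *A map $F:\mathcal L\to\mathcal M$ of $\lambda$-theories which is bijective on constants is an isomorphism.*

**Proof.** In both theories the iterates $\lambda^n$, from arity $n$ to arity $0$, and $\rho^n$, from arity $0$ to arity $n$, satisfy $\rho^n\lambda^n=\mathrm{id}$. Since $F$ commutes with them, $\rho^nF_0^{-1}\lambda^n$ is a two-sided inverse of $F_n$. As for any bijective map of algebraic structures, the inverses preserve the operations. ∎

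## 4 Algebras

### 4.1 Abstraction on polynomials

**Proposition 4.1.** *For a $\Lambda$-algebra $A$, the formulae*
$$\lambda[t;\mathbf a]=[\lambda t;\mathbf a],\qquad \rho[r;\mathbf a]=[\rho r;\mathbf a]\tag{8}$$
*make $\Lambda_A$ a $\lambda$-theory. The maps $\kappa:\Lambda\to\Lambda_A$ and $\Lambda_h:\Lambda_A\to\Lambda_B$ are maps of $\lambda$-theories.*

**Proof.** Applying (7) in $\Lambda$ to the list $(\mathbf u(\mathbf y),\mathbf x)$ gives
$$\lambda\big(t(\mathbf u(\mathbf y),\mathbf x,z)\big)=(\lambda t)(\mathbf u(\mathbf y),\mathbf x),\qquad \rho\big(r(\mathbf u(\mathbf y),\mathbf x)\big)=(\rho r)(\mathbf u(\mathbf y),\mathbf x,z).$$
So $\lambda$ and $\rho$ carry moves to moves, and (8) is well defined.

The equation $\rho\lambda=\mathrm{id}$ is inherited from $\Lambda$. To check (7) in $\Lambda_A$, write all the elements concerned with a common list $\mathbf a$. By (5) and (8), the two equations become
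$$[\lambda(t(\mathbf y,\mathbf s,z));\mathbf a]=[(\lambda t)(\mathbf y,\mathbf s);\mathbf a],\qquad [\rho(r(\mathbf y,\mathbf s));\mathbf a]=[(\rho r)(\mathbf y,\mathbf s,z);\mathbf a].$$
These hold by (7) in $\Lambda$, applied to the list $(\mathbf y,\mathbf s)$. Finally, (8) shows at once that $\kappa$ and $\Lambda_h$ preserve $\lambda$ and $\rho$. ∎

This is the only $\lambda$-theory structure on $\Lambda_A$ for which $\kappa$ is a map of $\lambda$-theories. Indeed $[t;\mathbf a]=(\kappa t)(j\mathbf a,\mathbf x)$, so (7) forces (8). In particular it is the structure which Hyland obtains in [5, Section 4.5].

**Proposition 4.2.** *For a $\lambda$-theory $\mathcal L$, the comparison $c:\Lambda_{\mathcal L(0)}\to\mathcal L$ induced by $\iota$ is an isomorphism of $\lambda$-theories.*

**Proof.** The map $\iota$ preserves $\lambda$ and $\rho$. So (6), (8) and (7) in $\mathcal L$, applied to the list $(\mathbf a,\mathbf x)$, give
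$$c(\lambda[t;\mathbf a])=(\lambda\iota t)(\mathbf a,\mathbf x)=\lambda\big((\iota t)(\mathbf a,\mathbf x,z)\big)=\lambda(c[t;\mathbf a]),$$
$$c(\rho[r;\mathbf a])=(\rho\iota r)(\mathbf a,\mathbf x,z)=\rho\big((\iota r)(\mathbf a,\mathbf x)\big)=\rho(c[r;\mathbf a]).$$
Thus $c$ is a map of $\lambda$-theories. It is bijective on constants, so Lemma 3.2 applies. ∎

### 4.2 The Fundamental Theorem

We can now assemble [5, Theorem 4.11].

**Theorem 4.3** (Hyland). *The functors $A\mapsto\Lambda_A$ and $\mathcal L\mapsto\mathcal L(0)$ form an adjoint equivalence between $\Lambda$-algebras and $\lambda$-theories. Its unit and counit are the natural isomorphisms*
$$j:A\to\Lambda_A(0),\qquad c:\Lambda_{\mathcal L(0)}\to\mathcal L.$$
*In particular every $\lambda$-theory is, up to isomorphism, the theory of extensions of its $\Lambda$-algebra of constants.*

**Proof.** Proposition 4.1 gives the functor $A\mapsto\Lambda_A$, and shows that $\kappa$ is the unique map $\iota:\Lambda\to\Lambda_A$. So the $\Lambda$-algebra $\Lambda_A(0)$ is the algebra $A[0]$, and $j$ is an isomorphism by Proposition 2.2. The map $c$ is an isomorphism by Proposition 4.2.

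Naturality, for $h:A\to B$ and $F:\mathcal L\to\mathcal M$, is given by
$$\Lambda_h(j(a))=[y_1;h(a)]=j(h(a)),\qquad F(c[t;\mathbf a])=(\iota t)(F\mathbf a,\mathbf x)=c[t;F\mathbf a].$$
One triangle identity is $c(j(a))=a$, which we saw in Section 2.3. The other follows from (4):
$$c(\Lambda_j[t;\mathbf a])=c[t;j\mathbf a]=(\kappa t)(j\mathbf a,\mathbf x)=[t;\mathbf a].\qquad∎$$

The representation of polynomials by elements [4, 7] now comes as a consequence. Let $e_n=\lambda^n\rho^ny_1\in\Lambda(1)$. In the usual notation $e_n(a)$ is $\lambda x_1\cdots x_n.\,ax_1\cdots x_n$.

**Corollary 4.4.** *For a $\Lambda$-algebra $A$, the map $j^{-1}\lambda^n$ is a bijection from $A[n]$ to $\{a\in A\mid e_n(a)=a\}$.*

**Proof.** Since $\rho^n\lambda^n=\mathrm{id}$, the map $\lambda^n:A[n]\to A[0]$ is a bijection onto the fixed points of $\lambda^n\rho^n$. By (8), $\lambda^n\rho^nj(a)=[e_n;a]=j(e_n(a))$. ∎

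### 4.3 Other approaches

Section 2 only constructs the theory of extensions and its comparison map, which the statement of the theorem presupposes. The part of the proof that concerns the $\lambda$-calculus consists of Lemma 3.2 and the axiom (7) applied to three lists: $(\mathbf u(\mathbf y),\mathbf x)$, $(\mathbf y,\mathbf s)$ and $(\mathbf a,\mathbf x)$.

Hyland's proof uses the presheaf categories of a theory and of a monoid, and a Morita equivalence between them. It needs a left Kan extension to preserve finite products, and it needs an explicit function space; both are established by calculation with pairing combinators. The resulting theory is then identified with $\Lambda_A$ by comparing categories of algebras. None of these steps is needed here. They do yield a representation of $\Lambda_A$ in presheaves on the monoid, which is of independent interest but is not part of the theorem.

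The closest earlier argument is the sketch in [5, Section 4.6], which starts from $\lambda$-terms with constants, modulo an equality closed under abstraction. Abstraction is then free of charge. But, as Hyland explains, it remains to show that $A$ has not collapsed, that the result is the theory of extensions, and that every $\lambda$-theory arises in this way. With the presentation (1) the first two questions do not arise, and Lemma 3.2 settles the third.

Selinger's argument begins with the retract of Corollary 4.4. It equips that retract with an algebra structure by means of combinators, and verifies the universal property by equational reasoning. Here the theorem is proved without that representation. I know van der Leer's additional proof only through the abstract of [6], and so offer no detailed comparison with it.

## 5 Conclusions

Initiality served only to make every $\lambda$-theory, and every map of them, lie under $\Lambda$. If $\Lambda$ is replaced by an arbitrary $\lambda$-theory $\mathcal K$, the same proof gives an adjoint equivalence between $\mathcal K$-algebras and $\lambda$-theories under $\mathcal K$.

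The proof also separates the roles of the axioms. Compatibility with substitution is what lets abstraction act on polynomials, while the $\beta$-rule is what makes the constants determine the theory. Neither role seems tied to copying or discarding variables, although my use of a common list of parameters is. It would be interesting to see whether the enveloping operad gives an equally short proof of De Faveri's linear equivalence.
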